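\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\twoFone}{{}_2F_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of Romik's formula for the Taylor coefficients of $\theta_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Romik expressed the derivatives of the Jacobi theta constant $\theta_3$ at $x=1$ in terms of $\Gamma(\tfrac14)$ and a sequence of integers $d(n)=1,1,-1,51,849,\ldots$. We give a short proof from Poisson summation and Euler's beta integral. Splitting a double series by parity gives a differential equation for a generating function of the $d(n)$'s. This equation amounts to a single recurrence with integer coefficients, and its one constant is found by computing a period. Romik's centered expansion and his hypergeometric identity are recovered as well.
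\end{abstract}

\section{Introduction}

\subsection{Romik's formula for the derivatives of $\theta_3(x)$ at $x=1$}

The Jacobi theta constant
$$
\theta_3(x)=\sum_{n\in\Z} e^{-\pi n^2x}\qquad(\re x>0)
$$
obeys the transformation law $\theta_3(1/x)=\sqrt{x}\,\theta_3(x)$, which singles out the point $x=1$. Romik \cite{romik} discovered that an integer sequence lies behind the Taylor expansion at that point. His result involves the constant
$$
\Omega=\frac{\Gamma\left(\tfrac14\right)^8}{32\pi^4}.
$$

\begin{thm}[Romik; derivatives of $\theta_3$]
\label{thm:main}
There are integers
$$(d(n))_{n=0}^\infty=1,1,-1,51,849,-26199,1341999,\ldots$$
such that, for every $n\ge0$,
\begin{equation}\label{eq:main}
\theta_3^{(n)}(1)=\theta_3(1)\cdot\frac{(-1)^n}{4^n}\sum_{k=0}^{\lfloor n/2\rfloor}\frac{(2n)!}{2^{n-2k}(4k)!\,(n-2k)!}\,d(k)\,\Omega^k .
\end{equation}
\end{thm}

Our purpose is to prove this theorem without the theory of elliptic functions, modular forms or hypergeometric series. Apart from basic analysis, we use two textbook formulas (see \cite[Chs.~12 and 21]{ww}). One is Poisson summation for the Gaussian,
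\begin{equation}\label{eq:poisson}
g(u):=\sum_{n\in\Z}e^{-\pi(u-n)^2}=\sum_{n\in\Z}e^{-\pi n^2}e^{2\pi inu}\qquad(u\in\C).
\end{equation}
The other is Euler's beta integral, which together with $\Gamma(\tfrac14)\Gamma(\tfrac34)=\sqrt2\,\pi$ gives
\begin{equation}\label{eq:beta}
\int_0^1\frac{dr}{\sqrt{r-r^3}}=\frac{\Gamma\left(\tfrac14\right)\Gamma\left(\tfrac12\right)}{2\,\Gamma\left(\tfrac34\right)}=\frac{\Gamma\left(\tfrac14\right)^2}{2\sqrt{2\pi}}.
\end{equation}
The value of $\theta_3(1)$ is not needed.

\subsection{The centered expansion and the hypergeometric identity}

Two more descriptions of the same sequence appear in \cite{romik}. We prove both, although neither is used for Theorem~\ref{thm:main}. The first concerns the function
$$
\sigma_3(z)=\frac1{\sqrt{1+z}}\,\theta_3\left(\frac{1-z}{1+z}\right)\qquad(|z|<1).
$$

\begin{thm}[Romik; centered expansion]
\label{thm:centered}
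With $\Phi=\Omega/4$, we have
$$
\sigma_3(z)=\theta_3(1)\sum_{n=0}^\infty\frac{d(n)}{(2n)!}\,\Phi^nz^{2n}\qquad(|z|<1).
$$
\end{thm}

\begin{thm}[Romik; hypergeometric identity]
\label{thm:hyper}
Let
$$
U(t)=\frac{\twoFone(\tfrac34,\tfrac34;\tfrac32;4t)}{\twoFone(\tfrac14,\tfrac14;\tfrac12;4t)},\qquad
V(t)=\sqrt{\twoFone(\tfrac14,\tfrac14;\tfrac12;4t)},
$$
continued analytically from $U(0)=V(0)=1$. Then
\begin{equation}\label{eq:hyper}
\sum_{n=0}^\infty\frac{d(n)}{2^n(2n)!}\,t^n\,U(t)^{2n}=V(t)\qquad\big(t\in\C\setminus[\tfrac14,\infty)\big),
\end{equation}
and no other sequence satisfies this identity.
\end{thm}

(The range is printed in \cite{romik} as $|t|<1$. A cut is needed, because $V$ is singular at $t=\tfrac14$.)

\subsection{A differential equation that governs the $d(n)$'s}

The proof rests on the entire function
\begin{equation}\label{eq:def-F}
F(u)=\frac{e^{\pi u^2/2}\,g(u)}{\theta_3(1)}=\frac{e^{-\pi u^2/2}}{\theta_3(1)}\sum_{n\in\Z}e^{-\pi n^2+2\pi nu}.
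\end{equation}
Evaluating $g(iu)$ by the second sum in \eqref{eq:poisson} shows that $F(iu)=F(u)$. Hence $F$ is a power series in $u^4$, and we \emph{define} real numbers $d(n)$ by
\begin{equation}\label{eq:def-d}
F(u)=\sum_{n=0}^\infty d(n)\,(\pi^2\Omega)^n\frac{u^{4n}}{(4n)!}.
\end{equation}
In particular $d(0)=F(0)=1$. With this definition, \eqref{eq:main} is just a comparison of coefficients in \eqref{eq:def-F}. The substance of Theorem~\ref{thm:main} is that the $d(n)$'s are integers, and this can be read off from the following equation.

\begin{thm}[Differential equation for $F$]
\label{thm:ode}
We have
\begin{equation}\label{eq:ode}
FF''''-4F'F'''+3(F'')^2=\pi^2\Omega\,F^2 .
\end{equation}
\end{thm}

\subsection{Earlier proofs and sources of the ideas}

Romik's proof \cite{romik} starts from Jacobi's inversion formula, which links $\theta_3$ to the complete elliptic integral $K$. Using special values, Legendre's relation and the hypergeometric equation, he first obtains Theorem~\ref{thm:hyper}. He then deduces integrality through two auxiliary sequences and a triangular array, each of which has to be shown integral.

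The closest work to ours is that of Wakhare and Vignat \cite{wv}, who extend \eqref{eq:main} to a general elliptic modulus. They multiply the moment generating function of the discrete normal distribution by a Gaussian and study the logarithm of the product. At $x=1$ that product is $F$, up to scaling, so the use of $F$ and $\log F$ for this problem is already in their paper. They arrive at $d(n)=2^nR_{4n}(1/\sqrt2)$ for certain integer polynomials $R_{4n}$. Their route uses the triple product, the expansion of the elliptic function $\operatorname{sd}^2$ in Lambert series, the Schett polynomials, and special values of the elliptic integrals $K$ and $E$. Two short lemmas take the place of these tools here.

Krattenthaler and M\"uller \cite{km} give another way to compute $d(n)$, a polynomial recursion of the type introduced by Rodr\'{\i}guez Villegas and Zagier \cite{vz}. Its coefficients are not all integers. Congruences for $d(n)$, which we do not treat, are proved in \cite{gmr,km,scherer,wakhare}.

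The objects in our proof are classical. Up to scaling, $F$ is Gauss's denominator of the lemniscate sine \cite{gauss}, and $-(\log F)''$ is a translate of the Weierstrass function $\wp$ of the square lattice. Equation \eqref{eq:ode} is the known bilinear form of $\wp''=6\wp^2-g_2/2$. Eilbeck and Enolskii \cite{ee} used that form to expand the Weierstrass sigma function, whose integrality properties go back to Weierstrass; see \cite{onishi} for a modern account. The parity splitting below is the standard way of multiplying theta series \cite[Ch.~1]{lawden}, and the heat equation is the standard link between the two variables of a theta function. What we contribute is a direct path from \eqref{eq:poisson} and \eqref{eq:beta} to Romik's theorem, with every step proved.

\subsection{Outline of the paper}

Section~\ref{sec:ode} establishes the differential equation, Section~\ref{sec:rec} reads it as a recurrence, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:centered} and~\ref{sec:hyper} are supplements, containing the proofs of Theorems~\ref{thm:centered} and~\ref{thm:hyper}. Section~\ref{sec:open} raises two questions.

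\section{Proof of Theorem~\ref{thm:ode}}
\label{sec:ode}

On the real line $g$ is positive and has period $1$. Therefore
$$
y=(\log F)''=\pi+(\log g)''
$$
is real analytic, with period $1$ and mean value $\pi$. Since $F$ is a series in $u^4$, the Taylor series of $y$ at $0$ contains only the powers $u^2,u^6,u^{10},\ldots$. Thus $y$ is even and $y(0)=y'(0)=0$. As its mean is $\pi$, it is not constant.

\begin{lem}\label{lem:const}
The function $y''+6y^2$ is a constant $c$.
\end{lem}

\begin{proof}
Multiply the series \eqref{eq:def-F} for $F(u+h)$ and $F(u-h)$, with summation indices $m$ and $n$. The pair $(k,l)=(m+n,m-n)$ runs once over all pairs of integers of equal parity, and $m^2+n^2=(k^2+l^2)/2$. Hence
$$
F(u+h)F(u-h)=A_0(u)A_0(h)+A_1(u)A_1(h),
$$
where
$$
A_j(u)=\frac{e^{-\pi u^2}}{\theta_3(1)}\sum_{k\equiv j\ (\mathrm{mod}\ 2)}e^{-\pi k^2/2+2\pi ku}.
$$
On the other hand, Taylor's formula for $\log F$ gives
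\begin{equation}\label{eq:expand}
\begin{aligned}
\frac{F(u+h)F(u-h)}{F(u)^2}&=\exp\Big(yh^2+\frac{y''}{12}h^4+O(h^6)\Big)\\
&=1+yh^2+\frac{y''+6y^2}{12}h^4+O(h^6).
\end{aligned}
\end{equation}
So the three functions $1$, $y$ and $y''+6y^2$ lie in the span of the two functions $A_0/F^2$ and $A_1/F^2$. Since $y$ is not constant, $y''+6y^2=c+by$ for some constants $b,c$. The left side is a series in $u^4$, whereas $y$ is a nonzero series in $u^2,u^6,\ldots$. Hence $b=0$.
\end{proof}

\begin{lem}\label{lem:value}
The constant is $c=\pi^2\Omega$.
\end{lem}

\begin{proof}
Multiplying $y''+6y^2=c$ by $2y'$ and integrating from $0$ gives
\begin{equation}\label{eq:energy}
(y')^2=2cy-4y^3 .
\end{equation}
As $y$ takes positive values, this forces $c>0$, that is, $y''(0)>0$. Also $y'(\tfrac12)=0$, because $y$ is even with period $1$. So $y'$ has a first positive zero $T\le\tfrac12$. By \eqref{eq:energy}, $y$ increases on $[0,T]$ from $0$ to $a:=\sqrt{c/2}$.

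We claim that $T=\tfrac12$. The functions $y(T+u)$ and $y(T-u)$ solve $y''+6y^2=c$ with the same initial data, so they coincide. Consequently $\log g(T+u)-\log g(T-u)$ has second derivative zero. Being bounded and odd, it vanishes, and so $g(2T)=g(0)$. By \eqref{eq:poisson} this says that $\sum_n e^{-\pi n^2}(1-\cos4\pi nT)=0$. Hence $\cos4\pi T=1$, which proves the claim.

Separating variables in \eqref{eq:energy} and putting $y=ar$, we get
$$
\frac12=\int_0^a\frac{dy}{2\sqrt{a^2y-y^3}}=\frac1{2\sqrt a}\int_0^1\frac{dr}{\sqrt{r-r^3}} .
$$
By \eqref{eq:beta}, $a=\Gamma(\tfrac14)^4/(8\pi)$. Therefore $c=2a^2=\pi^2\Omega$.
\end{proof}

The coefficient of $h^4$ in $F(u+h)F(u-h)$ is $\tfrac1{12}\big(FF''''-4F'F'''+3(F'')^2\big)$. By \eqref{eq:expand} and the two lemmas it is also $\tfrac1{12}\pi^2\Omega F^2$. This proves Theorem~\ref{thm:ode}. \qed

\section{A quadratic recurrence for $d(n)$}
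\label{sec:rec}

\begin{corr}\label{cor:rec}
For $n\ge0$,
\begin{equation}\label{eq:rec}
\begin{aligned}
d(n+1)={}&\sum_{j=0}^n\binom{4n}{4j}d(j)\,d(n-j)\\
&-\sum_{j=0}^{n-1}\left[\binom{4n}{4j}-4\binom{4n}{4j+1}+3\binom{4n}{4j+2}\right]d(j+1)\,d(n-j).
\end{aligned}
\end{equation}
In particular, every $d(n)$ is an integer.
\end{corr}

\begin{proof}
Insert \eqref{eq:def-d} into \eqref{eq:ode} and compare the coefficients of $u^{4n}/(4n)!$. After cancelling $(\pi^2\Omega)^{n+1}$ we obtain \eqref{eq:rec}, whose left side is the term $d(0)d(n+1)$ of $FF''''$. The right side involves only $d(0),\ldots,d(n)$, so integrality follows by induction from $d(0)=1$.
\end{proof}

The recurrence gives the values listed in Theorem~\ref{thm:main}:
\begin{align*}
d(1)&=1, & d(4)&=-888+1737=849,\\
d(2)&=2-3=-1, & d(5)&=200208-226407=-26199,\\
d(3)&=68-17=51, & d(6)&=-4674528+6016527=1341999.
\end{align*}

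\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Termwise differentiation gives $\theta_3^{(n)}(1)=(-\pi)^n\sum_m m^{2n}e^{-\pi m^2}$. So, by \eqref{eq:def-F},
$$
\sum_{n=0}^\infty(-4\pi)^n\,\theta_3^{(n)}(1)\frac{u^{2n}}{(2n)!}
=\sum_{m\in\Z}e^{-\pi m^2+2\pi mu}=\theta_3(1)\,e^{\pi u^2/2}F(u).
$$
By \eqref{eq:def-d}, the coefficient of $u^{2n}$ on the right is
$$
\theta_3(1)\sum_{k=0}^{\lfloor n/2\rfloor}\frac{(\pi/2)^{n-2k}}{(n-2k)!}\cdot\frac{d(k)\,(\pi^2\Omega)^k}{(4k)!}.
$$
Multiplying by $(2n)!/(-4\pi)^n$ yields \eqref{eq:main}. Together with Corollary~\ref{cor:rec}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:centered}}
\label{sec:centered}

For $u\in\C$ and $|z|<1$, let
$$
\Theta(u,z)=\frac1{\theta_3(1)}\sum_{n\in\Z}\frac{e^{\pi n^2}}{\sqrt{1+z}}\exp\left(-\frac{\pi(u-2n)^2}{2(1+z)}\right).
$$
The total coefficient of $n^2$ in the exponent is $-\pi\frac{1-z}{1+z}$, which has negative real part. So the series converges locally uniformly, and
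$$
\Theta(0,z)=\sigma_3(z)/\theta_3(1),\qquad \Theta(u,0)=F(u).
$$
Each term satisfies the heat equation $2\pi\,\partial_z\Theta=\partial_u^2\Theta$. It follows that
$$
\sigma_3^{(m)}(0)=\theta_3(1)\,(2\pi)^{-m}F^{(2m)}(0).
$$
By \eqref{eq:def-d}, this is $0$ for odd $m$ and $\theta_3(1)\,d(n)\,\Phi^n$ for $m=2n$. Since $\sigma_3$ is holomorphic in the unit disk, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:hyper}}
\label{sec:hyper}

The argument in this section is comparable in length to Romik's, but does not assume Jacobi's inversion formula. We use the parity splitting again, now at every time of the heat flow.

Put $\rho=\sqrt{2\Phi}=\Gamma(\tfrac14)^4/(8\pi^2)$ and $H(u,w)=\Theta(u/\sqrt{\pi\rho},\,w/\rho)$. Then $2\,\partial_wH=\partial_u^2H$, and Theorem~\ref{thm:centered} reads
\begin{equation}\label{eq:H0}
H(0,w)=\sum_{n=0}^\infty\frac{d(n)}{2^n(2n)!}\,w^{2n}\qquad(|w|<\rho).
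\end{equation}
The function $H$ is even in $u$, so near the origin we may write
$$
\log H(u,w)=\sum_{j=0}^\infty\kappa_{2j}(w)\frac{u^{2j}}{(2j)!}.
$$
By \eqref{eq:def-d}, at $w=0$ we have $\kappa_0=\kappa_2=\kappa_6=0$ and $\kappa_4=\Omega/\rho^2=2$.

\medskip\noindent
\emph{The identity near $t=0$.} Writing a dot for $d/dw$, the heat equation gives
\begin{equation}\label{eq:flow}
\begin{aligned}
2\dot\kappa_0&=\kappa_2, &\qquad 2\dot\kappa_4&=\kappa_6+8\kappa_2\kappa_4,\\
2\dot\kappa_2&=\kappa_4+2\kappa_2^2, & 2\dot\kappa_6&=\kappa_8+12\kappa_2\kappa_6+20\kappa_4^2 .
\end{aligned}
\end{equation}
For fixed $w$, the function $H$ has the form $Ce^{-\lambda u^2}\sum_n e^{-\mu n^2+\nu nu}$. This form is all that the parity splitting in Lemma~\ref{lem:const} requires. So, with $Y=\partial_u^2\log H$, the functions $1$, $Y$ and $\partial_u^2Y+6Y^2$ of $u$ are linearly dependent. The second and fourth derivatives of the last two at $u=0$ form the vectors
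$$
(\kappa_4,\ \kappa_6)\quad\text{and}\quad(\kappa_6+12\kappa_2\kappa_4,\ \kappa_8+12\kappa_2\kappa_6+36\kappa_4^2).
$$
Their determinant must vanish, that is,
\begin{equation}\label{eq:minor}
\kappa_4\kappa_8-\kappa_6^2=-36\kappa_4^3 .
\end{equation}

For small $w$ define
$$
q=e^{2\kappa_0}=H(0,w)^2,\qquad p=\frac{\kappa_4}{2q^4},\qquad s=-\frac{\kappa_6}{16\,\kappa_4\,q^2}.
$$
Equations \eqref{eq:flow} and \eqref{eq:minor} give $\frac{d}{dw}(\kappa_6/\kappa_4)=2\kappa_2\kappa_6/\kappa_4-8\kappa_4$, and then
$$
\dot q=\kappa_2q,\qquad \dot s=pq^2,\qquad \dot p=-8spq^2,\qquad \frac{d}{dw}\frac{\kappa_2}{q}=pq^3 .
$$
Since $s(0)=0$ and $p(0)=1$, the middle two equations give $p=1-4s^2$. As $\dot s(0)=1$, we may take $s$ as the local variable, with $p\,\frac d{ds}=q^{-2}\frac d{dw}$. Thus
$$
p\,\frac{dq}{ds}=\frac{\kappa_2}q,\qquad p\,\frac{d(wq)}{ds}=\frac{1+w\kappa_2}q .
$$
Differentiating once more shows that $q$ and $wq$ both solve
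$$
\frac d{ds}\Big((1-4s^2)\frac{dX}{ds}\Big)=X ,
$$
with initial data $(1,0)$ and $(0,1)$ respectively. For $X=\sum_n a_ns^n$, this equation says that
\begin{equation}\label{eq:coeffs}
(n+1)(n+2)\,a_{n+2}=(2n+1)^2a_n .
\end{equation}
Hence $q=Q(s)$ and $wq=P(s)$, where
$$
Q(s)=\twoFone(\tfrac14,\tfrac14;\tfrac12;4s^2),\qquad P(s)=s\cdot\twoFone(\tfrac34,\tfrac34;\tfrac32;4s^2).
$$
In other words, $w=sU(s^2)$ and $H(0,w)=V(s^2)$. Substituting in \eqref{eq:H0} proves \eqref{eq:hyper} for small $t=s^2$. The coefficients in \eqref{eq:hyper} are unique because $t^nU(t)^{2n}=t^n+O(t^{n+1})$.

\medskip\noindent
\emph{The full range of $t$.} Let $D=\{s\in\C: s^2\notin[\tfrac14,\infty)\}$. By \eqref{eq:H0} and analytic continuation, it suffices to show that $|P|<\rho\,|Q|$ on $D$. The function
$$
J(s)=\int_0^\pi(\sin\varphi)^{-1/2}\,(1-2s\sin\varphi)^{-1/2}\,d\varphi
$$
is holomorphic on $D$. By the binomial series and the beta integral, its Taylor coefficients are
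$$
a_n=\frac{1\cdot3\cdots(2n-1)}{n!}\cdot\frac{\sqrt\pi\,\Gamma\left(\frac n2+\frac14\right)}{\Gamma\left(\frac n2+\frac34\right)} .
$$
These satisfy \eqref{eq:coeffs} and $a_1=a_0/\rho$, so $J(\pm s)=a_0\big(Q(s)\pm P(s)/\rho\big)$.

For $s\in D$ and $0<\alpha,\beta\le1$, the principal arguments of $1-2\alpha s$ and $1+2\beta s$ differ by less than $\pi$. Indeed, both are zero for real $s$, and otherwise their absolute values are two angles of the triangle with vertices $1/\alpha$, $-1/\beta$ and $2s$. So $J(s)\overline{J(-s)}$ is a double integral whose integrand has positive real part. Therefore
$$
a_0^2\big(|Q(s)|^2-|P(s)|^2/\rho^2\big)=\re\big(J(s)\overline{J(-s)}\big)>0,
$$
as required. \qed

\section{Open problems}
\label{sec:open}

\begin{enumerate}
\item Romik \cite{romik} asked about the signs of the $d(n)$'s and about a combinatorial interpretation. Does the recurrence \eqref{eq:rec} help with either question?

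\item The congruences modulo prime powers in \cite{km} are proved by analyzing Romik's auxiliary arrays. Can they be obtained more briefly from \eqref{eq:ode}?
\end{enumerate}

\end{document}
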